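\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
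\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pure Nash equilibria in continuous-time\\ principal-agent problems with multiple principals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the game between $n$ risk-neutral principals who contract with one agent in continuous time. The agent has exponential utility, and privately chooses both his effort and the rates at which he moves between employers. We prove that the game has a Nash equilibrium in pure strategies, for every $n$ and for path-dependent data, with no concavity assumption on the principals' problem. In one period the corresponding statement is false. The equilibria come from a scalar backward stochastic differential inclusion with a non-convex right-hand side. We solve it by combining a potential, which is available because time is continuous, with an adapted form of convex integration.
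\end{abstract}

\section{Introduction}

Moral hazard arises when a principal (she) pays an agent (he) whose actions she cannot observe. For a single principal the continuous-time theory is well developed. It began with Holmstr\"om and Milgrom \cite{HM87}, took its dynamic form with Sannikov \cite{San08}, and became a general method with Cvitani\'c, Possama\"i and Touzi \cite{CPT18}. See also Hern\'andez Santib\'a\~nez \cite{HS22} for models with jumps, and Kr\v{s}ek and Possama\"i \cite{KP23} for the existence of optimal contracts.

We recall the method on a toy model. The agent chooses the drift of the output $dX_t=\alpha_tdt+dW_t$ at a convex cost $c(\alpha_t)$, and has exponential utility with risk aversion $\gamma$. A payment can be written as
\[
\xi=Y_0-\int_0^T\Big(c^*(Z_t)-\frac\gamma2|Z_t|^2\Big)dt+\int_0^TZ_t\cdot dX_t,
\]
where $c^*$ is the convex conjugate of $c$. The agent answers the sensitivity $Z_t$ with the effort $a^*(Z_t)$, where $a^*=\nabla c^*$. The expected payment is then $Y_0+\E\int_0^Tk(Z_t)dt$, with $k(z)=c(a^*(z))+\frac\gamma2|z|^2$. A risk-neutral principal with revenue $q$ thus faces a standard control problem. Its value solves a backward stochastic differential equation (BSDE) with the Lipschitz generator $p\mapsto\max_z\{a^*(z)\cdot p-k(z)\}$.

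Much less is known when the agent answers to several principals. They play a game whose strategies are contracts, and the first question is whether this game has an equilibrium. Bernheim and Whinston \cite{BW86} characterized the equilibria of the one-period model. A principal's problem is not concave, so the usual fixed point theorems do not apply, and existence has been obtained under specific assumptions: see \cite{BW86}, Fraysse \cite{Fra93} for two outcomes, Martimort and Stole \cite{MS12}, and Dixit \cite{Dix96} for the linear-quadratic Gaussian case. Brice\~no-Arias, Hern\'andez-Santib\'a\~nez and Moreno-Garrido \cite{BHM26} treat the static game in which the agent accepts only one offer.

In continuous time, Mastrolia and Ren \cite{MR18} reduce the game with Markovian data to a system of HJB equations, which they solve for risk-neutral principals under additional conditions. Hu, Ren and Yang \cite{HRY23}, whose paper is our starting point, let the agent work for one principal at a time and control the intensities with which he changes employer. They solve the agent's problem, but find that dynamic programming fails for the principals, because their contracts may not depend on the employment history. They then replace the $n$-principal game by a suboptimal version of it and by a mean field game.

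In this paper we let contracts depend on the whole public history, and we let a risk-averse agent control both his effort and his switching intensities. Our main result, Theorem \ref{thm:main}, is that \emph{the $n$-principal game has a Nash equilibrium in pure strategies}. The data may depend on time and on the path in any measurable way, and the principals' problem may be far from concave. As far as we know, no existence theorem was available for path-dependent data or for a general strictly convex cost, even without switching.

In the toy model, equilibria correspond to solutions of
\begin{gather*}
V_t=q+\int_t^T\big(a^*(Z_s)\cdot P_s-k(Z_s)\big)ds-\int_t^TP_s\cdot dX_s,\\
Z_t\in\argmax_z\big\{a^*(z)\cdot\big(P_t+(n-1)Z_t\big)-nk(z)\big\}.
\end{gather*}
There are two difficulties. The second line is a non-convex fixed point problem for $Z_t$. Moreover its solutions jump as $P_t$ varies, so the generator is discontinuous. For Markovian equations one may hope to show that the discontinuities are not visited, as Escauriaza, Schwarz and Xing \cite{ESX22} do for Radner equilibria. With path-dependent data there is no such regularity. We proceed as follows.
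\begin{itemize}
\item We show that the fixed point problem has a potential, whose maximizers are fixed points. This uses continuous time: we give a one-period game with exponential utility that has no pure equilibrium.
\item We show that two separated maximizers of the potential both survive, as fixed points, a small change of $P_t$. This lets us turn a solution of the convexified equation into an exact one by infinitely many perturbations. The iteration is that of convex integration \cite{Cel80,DLS09}. The new point is the construction of an adapted perturbation which leaves $V$ unchanged at both ends of a short time interval.
\end{itemize}

Our hypotheses have limits. Actions are bounded, the agent has no wealth effects, and the principals are risk neutral, as in \cite{BW86}. A principal may also pay the agent for periods in which he works elsewhere. The game of \cite{HRY23}, with restricted contracts and risk-averse principals, is a different one, and we do not solve it.

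Section \ref{sec:model} sets up the game and reduces it to a backward inclusion. Section \ref{sec:pot} introduces the potential and the one-period example. Section \ref{sec:exist} solves the inclusion. Section \ref{sec:cons} treats free participation and the limit of many principals.

\section{The moral hazard game: $n$ principals, one agent}\label{sec:model}

Fix $T>0$, $\gamma>0$ and integers $n,d\ge1$, $m\ge0$. A probability space $(\Omega,\cF,\bP_0)$ carries a $d$-dimensional Brownian motion $X^0$ and Poisson processes $X^1,\dots,X^m$ of unit intensity, all independent. Let $(\cF_t)$ be the augmented filtration of $X=(X^0,X^1,\dots,X^m)$. The process $X^0$ is the output, and a jump of $X^j$ sends the agent to employer $j$. His current employer $I_t$ is thus the index of the last jump, $I_0$ being given.

Vectors of $\R^{d+m}$ are written $z=(z^0,z^1,\dots,z^m)$ with $z^0\in\R^d$. Put $a^\circ=(0,1,\dots,1)$, so that $M_t=X_t-a^\circ t$ is a martingale with $\langle M\rangle_t=t\,\mathrm{Id}$. Let $\mu=dt\otimes d\bP_0$, let $\cP$ be the $\mu$-completion of the predictable $\sigma$-field, and let $\bH^2=L^2(\cP,\mu)$, with norm $\|\cdot\|$. We identify $\cP$-measurable processes with their predictable versions. As $\cP$ is complete, the measurable projection and selection theorems apply \cite[Chapter III]{CV77}. The letter $C$ stands for constants which may change from line to line.

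The agent chooses the drift of $X$ in a set $A_t=A^0_t\times\dots\times A^m_t$ and pays the cost $c_t(a)=\sum_{j=0}^mc^j_t(a^j)$.

\begin{assumption}\label{ass}
The sets $A^0_t\subset\R^d$ and $A^j_t\subset[0,\infty)$, $j\ge1$, are nonempty, compact, convex and uniformly bounded. Their graphs, and the functions $c^j$, are $\cP\otimes\cB$-measurable, and the $c^j$ are uniformly bounded. There are constants $L>0$ and $0<\ell<1/\gamma$ such that, for all $(t,\omega)$:
\begin{itemize}
\item[(i)] $c^0_t$ is strictly convex and $L$-Lipschitz on $A^0_t$;
\item[(ii)] for $j\ge1$, $c^j_t$ is strictly convex, nondecreasing and $\ell$-Lipschitz on $A^j_t$.
\end{itemize}
\end{assumption}

The bound $\ell<1/\gamma$ is natural. Exponential utility is bounded above, and no bonus can induce an intensity whose marginal cost exceeds $1/\gamma$.

An \emph{action} is a predictable process with $\alpha_t\in A_t$. It defines the probability $\bP^\alpha$ whose density is the stochastic exponential of $\int_0^\cdot(\alpha_t-a^\circ)\cdot dM_t$. This density has moments of all orders. Under $\bP^\alpha$, $X^0$ has drift $\alpha^0$ and $X^j$ has intensity $\alpha^j$. A \emph{contract} is an element of the vector space
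\[
\cC=\big\{\xi\ \ \cF_T\text{-measurable}:\ \E[e^{r|\xi|}]<\infty\text{ for all }r>0\big\}.
\]
There is no discounting, so running wages are included in $\xi$. Principal $i$ has a revenue $q^i\in\cC$ and offers a contract $\xi^i\in\cC$. We write $q=\sum_iq^i$ and $\xi=\sum_i\xi^i$.

\begin{example}
For $m=0$ we obtain common agency as in \cite{MR18}, with bounded efforts. For exclusive employment take $d=m=n\ge2$, let $q^i$ be the $i$-th coordinate of $X^0_T$, and let $(\mathbf e_i)$ be the canonical basis of $\R^n$. Put $A^0_t=[0,1]\mathbf e_{I_{t-}}$, so that the agent's effort benefits only his current employer. For $j\ge1$, put $c^j_t(a)=(n-1)a^2/2$, with $A^j_t=[0,K/(n-1)]$ if $j\ne I_{t-}$ and $A^j_t=\{0\}$ otherwise. Condition (ii) holds when $\gamma K<1$. The choice $A^0_t=\{\mathbf e_{I_{t-}}\}$ gives the dynamics and the quadratic switching cost of \cite{HRY23}.
\end{example}

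We write BSDEs with respect to $X$:
\begin{equation}\label{eq:bsde}
Y_t=\eta+\int_t^Tf_s\,ds-\int_t^TP_s\cdot dX_s,\qquad \eta\in L^2(\cF_T),\quad Y,P,f\in\bH^2.
\end{equation}
We use the following facts \cite{TL94,QS13}. If $g$ is uniformly Lipschitz in $(y,p)$ and $g(0,0)\in\bH^2$, then \eqref{eq:bsde} has a unique solution with $f=g(Y,P)$, and the usual $L^2$ stability estimates hold. If $g$ is also nondecreasing in $p^1,\dots,p^m$, then a smaller Lipschitz generator gives a smaller $Y$. If $|f|\le C(1+|Y|+|P|)$, then $\|Y\|+\|P\|+\|f\|$ is bounded in terms of $C$, $T$, $m$ and $\eta$. Finally, for $P\in\bH^2$ and any action $\alpha$, the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities show that $\int P\cdot(dX-\alpha\,dt)$ is a $\bP^\alpha$-martingale. Hence \eqref{eq:bsde} implies
\begin{equation}\label{eq:exp}
\E^\alpha[\eta]=Y_0+\E^\alpha\int_0^T(\alpha_t\cdot P_t-f_t)\,dt .
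\end{equation}

\subsection{Agent's problem}

Given the total payment $\xi$, the agent's certainty equivalent is
\[
V^A(\xi)=\sup_\alpha\,-\frac1\gamma\log\E^\alpha\Big[\exp\Big(-\gamma\xi+\gamma\int_0^Tc_t(\alpha_t)dt\Big)\Big].
\]
Define $\varphi^0(z)=z^0$ and $\varphi^j(z)=(1-e^{-\gamma z^j})/\gamma$ for $j\ge1$. Let $c^*_t(y)=\max_{a\in A_t}\{a\cdot y-c_t(a)\}$, and let $a^*_t(z)$ be the unique maximizer for $y=\varphi(z)$. It is continuous in $z$, and $a^{*,j}_t(z)$ depends only on $z^j$. Put
\begin{align*}
G_t(z)&=c^*_t(\varphi(z))-\frac\gamma2|z^0|^2,\\
k_t(z)&=a^*_t(z)\cdot z-G_t(z)=c_t(a^*_t(z))+\frac\gamma2|z^0|^2+\sum_{j\ge1}a^{*,j}_t(z)\big(z^j-\varphi^j(z)\big).
\end{align*}
Thus $k$ is the cost of the action plus a nonnegative risk premium. The next result is the representation of \cite{CPT18}, see also \cite{HS22}. We prove it because intensities may vanish here.

\begin{proposition}\label{prop:agent}
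For every $\xi\in\cC$ there is a predictable process $Z$ such that, with $Y_0=V^A(\xi)$,
\begin{equation}\label{eq:rep}
\xi=Y_0-\int_0^TG_t(Z_t)dt+\int_0^TZ_t\cdot dX_t .
\end{equation}
The action $\alpha^*=a^*(Z)$ is optimal, all optimal actions induce the same probability, and
\begin{equation}\label{eq:bill}
\E^{\alpha^*}[\xi]=Y_0+\E^{\alpha^*}\int_0^Tk_t(Z_t)dt .
\end{equation}
Conversely, for $Y_0\in\R$ and bounded predictable $Z$, \eqref{eq:rep} defines a contract whose associated pair is $(Y_0,Z)$.
\end{proposition}

\begin{proof}
Let $(v,w)$ solve the Lipschitz BSDE
\[
v_t=e^{-\gamma\xi}+\int_t^T\min_{a\in A_s}\{\gamma c_s(a)v_s+a\cdot w_s\}ds-\int_t^Tw_s\cdot dX_s .
\]
Along a minimizer the equation is linear. So $v_t$ is the conditional expectation of $\exp(-\gamma\xi+\gamma\int_t^Tc)$, weighted by a stochastic exponential started at $t$. The Jensen and Cauchy--Schwarz inequalities give
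\[
\exp\big(-C-C\,\E[\xi^2|\cF_t]^{1/2}\big)\le v_t\le C\,\E[e^{-2\gamma\xi}|\cF_t]^{1/2}.
\]
Hence $Y=-\gamma^{-1}\log v$ is well defined and $\sup_t|Y_t|$ has moments of all orders. For $j\ge1$ we have $v_-+w^j>0$ at the jumps of $X^j$, and therefore $\mu$-a.e. So the relation $w=-\gamma v_-\varphi(Z)$ defines $Z$, and It\^o's formula gives $dY=-G(Z)dt+Z\cdot dX$. For any action $\alpha$,
\[
\E^\alpha\Big[e^{-\gamma\xi+\gamma\int_0^Tc(\alpha)}\Big]=v_0+\gamma\,\E^\alpha\int_0^Te^{\gamma\int_0^tc(\alpha)}v_t\big(c^*_t(\varphi(Z_t))+c_t(\alpha_t)-\alpha_t\cdot\varphi(Z_t)\big)dt .
\]
Thus $V^A(\xi)=Y_0$, and $\alpha$ is optimal if and only if $\alpha=\alpha^*$ holds $dt\otimes d\bP^\alpha$-a.e. In that case the two densities solve the same linear equation, so they coincide.

The sum of the absolute jumps of $Y$ is integrable, so $Y-\int k(Z)dt$ is a local martingale under $\bP^{\alpha^*}$. As $k$ is bounded below, localization gives \eqref{eq:bill}. Conversely, if $Z$ is bounded, then \eqref{eq:rep} is in $\cC$, and $(e^{-\gamma Y},-\gamma e^{-\gamma Y_-}\varphi(Z))$ is the square-integrable solution of the BSDE above.
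\end{proof}

Only a compact set of sensitivities matters. Define $\bar\zeta>0$ by $1-e^{-\gamma\bar\zeta}=\gamma\ell$, and put
\[
\cZ=\{z^0:|z^0|\le L\}\times[0,\bar\zeta]^m .
\]

\begin{lemma}\label{lem:Z}
For every $z$ there is $z'\in\cZ$ with $a^*_t(z')=a^*_t(z)$ and $k_t(z')\le k_t(z)$. If $z\notin\cZ$ and $\min A^j_t>0$ for all $j\ge1$, the inequality is strict.
\end{lemma}

\begin{proof}
An $L$-Lipschitz convex function has a subgradient of norm at most $L$ at every point of its domain. If $|z^0|>L$, replace $z^0$ by such a subgradient of $c^0_t$ at $a^{*,0}_t(z)$. For $j\ge1$, $a^{*,j}_t(z)$ equals $\min A^j_t$ when $z^j\le0$ and $\max A^j_t$ when $z^j\ge\bar\zeta$. Replace $z^j$ by its projection on $[0,\bar\zeta]$. If this moves $z^j$, it strictly decreases $z^j-\varphi^j(z)$.
\end{proof}

\subsection{Principals' problem: a backward inclusion}

The payoff of principal $i$ is $U^i(\xi^1,\dots,\xi^n)=\E^{\alpha^*}[q^i-\xi^i]$, where $\alpha^*$ is the agent's response to the total payment. The agent has a reservation value $R\in\R$.

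\begin{definition}
A profile $(\xi^1,\dots,\xi^n)\in\cC^n$ is \emph{acceptable} if $V^A(\sum_i\xi^i)\ge R$. It is a \emph{Nash equilibrium} if it is acceptable, and no principal can raise her payoff by changing her own contract in such a way that the profile stays acceptable.
\end{definition}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, for every $n\ge1$, every $q^1,\dots,q^n\in\cC$ and every $R\in\R$, there exists a Nash equilibrium.
\end{theorem}

The theorem follows from Proposition \ref{prop:char} and Theorem \ref{thm:incl} below. Define
\[
F_t(z,p)=a^*_t(z)\cdot p-k_t(z),\qquad \Lambda_t(z,\bar z,p)=a^*_t(z)\cdot\big(p+(n-1)\bar z\big)-nk_t(z),
\]
and note that $\Lambda_t(\bar z,\bar z,p)=F_t(\bar z,p)+(n-1)G_t(\bar z)$. The set of \emph{local equilibria} at $p$ is
\[
\cE_t(p)=\big\{\bar z\in\cZ:\ \Lambda_t(z,\bar z,p)\le\Lambda_t(\bar z,\bar z,p)\text{ for all }z\in\cZ\big\}.
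\]
By Lemma \ref{lem:Z}, this inequality then holds for all $z\in\R^{d+m}$. We look for $(V,P,Z)$, with $V,P\in\bH^2$ and $Z$ predictable, such that
\begin{equation}\label{eq:star}
V_t=q+\int_t^TF_s(Z_s,P_s)ds-\int_t^TP_s\cdot dX_s,\qquad Z_t\in\cE_t(P_t)\quad\mu\text{-a.e.}
\end{equation}
The reduction to the total payment in the next proposition is the aggregation argument of Bernheim and Whinston \cite{BW86}.

\begin{proposition}\label{prop:char}
\emph{(i)} Let $(V,P,Z)$ solve \eqref{eq:star}, let $y\in\R$, and let $u_1+\dots+u_n=V_0-y$. Define $\xi$ by \eqref{eq:rep} with $Y_0=y$, and put
\[
\xi^i=q^i-u_i-\frac1n(q-\xi-V_0+y).
\]
Then $\sum_i\xi^i=\xi$ and principal $i$ gets $u_i$. If she changes her contract so that the total payment becomes $\tilde\xi\in\cC$, she gets at most
\begin{equation}\label{eq:dev}
u_i+y-V^A(\tilde\xi).
\end{equation}
In particular, for $y=R$ the profile is a Nash equilibrium.

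\emph{(ii)} Suppose that $\min A^j_t>0$ for all $j\ge1$, which is automatic if $m=0$. Then the total payment of every Nash equilibrium is given by \eqref{eq:rep}, with $Y_0=R$ and with $Z$ coming from a solution of \eqref{eq:star}.
\end{proposition}

\begin{proof}
(i) Let $(\tilde Y_0,\tilde Z)$ be associated with $\tilde\xi$, and let $\tilde\alpha=a^*(\tilde Z)$. The deviating principal pays $\xi^i+\tilde\xi-\xi$, so her payoff is
\[
u_i+\frac1n\Big(\E^{\tilde\alpha}\big[q+(n-1)\xi-n\tilde\xi\big]-V_0+y\Big).
\]
Apply \eqref{eq:exp} to $q$ and to $\xi$, and \eqref{eq:bill} to $\tilde\xi$. The payoff equals
\[
u_i+y-\tilde Y_0+\frac1n\,\E^{\tilde\alpha}\int_0^T\big(\Lambda_t(\tilde Z_t,Z_t,P_t)-\Lambda_t(Z_t,Z_t,P_t)\big)dt .
\]
The integrand is nonpositive, and it vanishes when $\tilde\xi=\xi$.

(ii) Let $(Y,Z)$ and $\alpha^*$ be associated with the total payment $\xi$. Then $Y_0=R$, since otherwise a principal could lower her payment by a constant. For bounded $\tilde Z$, each principal can bring about the total payment given by $(R,\tilde Z)$. Adding the $n$ equilibrium inequalities gives, with $\eta=q+(n-1)\xi$ and $\tilde\alpha=a^*(\tilde Z)$,
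\begin{equation}\label{eq:agg}
\E^{\tilde\alpha}\Big[\eta-n\int_0^Tk_t(\tilde Z_t)dt\Big]\le\E^{\alpha^*}\Big[\eta-n\int_0^Tk_t(Z_t)dt\Big].
\end{equation}
Let $(W,Q)$ solve the BSDE with terminal value $\eta$ and generator $\lambda_t(p)=\max_{z\in\cZ}\{a^*_t(z)\cdot p-nk_t(z)\}$, and let $\tilde Z_t$ be a maximizer at $p=Q_t$. By \eqref{eq:exp}, the left side of \eqref{eq:agg} is $W_0$, and the right side is
\[
W_0-\E^{\alpha^*}\int_0^T\big(\lambda_t(Q_t)-a^*_t(Z_t)\cdot Q_t+nk_t(Z_t)\big)dt .
\]
By Lemma \ref{lem:Z} the integrand is nonnegative, and positive when $Z_t\notin\cZ$. As $\bP^{\alpha^*}$ is equivalent to $\bP_0$, it follows that $Z_t\in\cZ$ and that $Z_t$ attains $\lambda_t(Q_t)$, $\mu$-a.e. Then $V=W-(n-1)Y$ and $P=Q-(n-1)Z$ satisfy \eqref{eq:star}.
\end{proof}

\begin{remark}
The time inconsistency found in \cite{HRY23} does not occur here. The sensitivity may depend on the current employer, so no single control has to be optimal in several regimes at once.
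\end{remark}

\section{A potential for the local equilibria}\label{sec:pot}

\subsection{Continuous time}

We fix $(t,\omega)$ and drop it from the notation. Define
\[
\rho(z)=\frac\gamma2|z^0|^2+\sum_{j\ge1}\int_0^{z^j}a^{*,j}(r)(1-e^{-\gamma r})dr,\qquad H=G+\rho .
\]
The function $c^*$ is $C^1$, and its gradient is the maximizer in its definition. Hence $H$ is $C^1$ with $\nabla H=a^*$. It is convex, because it is the sum of the conjugate of $c^0$ and of functions of one variable with nondecreasing derivatives $a^{*,j}$. Put
\[
D(z,\bar z)=H(\bar z)-H(z)-a^*(z)\cdot(\bar z-z)\ge0,\qquad \Phi(z,p)=F(z,p)-(n-1)\rho(z).
\]
Let $\Phi^*(p)=\max_{z\in\cZ}\Phi(z,p)$, which is Lipschitz in $p$ uniformly in $(t,\omega)$. The set of equilibrium values of the generator is
\[
\cV(p)=\{F(z,p):z\in\cE(p)\}.
\]
By continuity and compactness, the graphs of $\cE$ and $\cV$ are closed.

\begin{lemma}\label{lem:pot}
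\emph{(i)} A point $\bar z\in\cZ$ belongs to $\cE(p)$ if and only if
\begin{equation}\label{eq:prox}
\Phi(z,p)-(n-1)D(z,\bar z)\le\Phi(\bar z,p)\quad\text{for all }z\in\cZ .
\end{equation}
In particular, every maximizer of $\Phi(\cdot,p)$ on $\cZ$ is a local equilibrium.

\emph{(ii)} If $D(z,\bar z)=0$ and $\Phi(z,p)=\Phi(\bar z,p)$, then $\rho(z)=\rho(\bar z)$.

\emph{(iii)} There is a constant $C$ such that $|v-\Phi^*(p)|\le C$ for all $p$ and all $v\in\cV(p)$.
\end{lemma}

\begin{proof}
Since $k(z)=a^*(z)\cdot z-H(z)+\rho(z)$, we have
\[
\Lambda(z,\bar z,p)=F(z,p)+(n-1)\big(a^*(z)\cdot\bar z-k(z)\big)=\Phi(z,p)-(n-1)D(z,\bar z)+(n-1)H(\bar z).
\]
This proves (i). If $D(z,\bar z)=0$, then $a^*(z)$ is a subgradient of $H$ at $\bar z$. So $a^*(z)=a^*(\bar z)$ and $H(z)-a^*(z)\cdot z=H(\bar z)-a^*(\bar z)\cdot\bar z$. Now (ii) follows from
\begin{equation}\label{eq:Phi}
\Phi(z,p)=a^*(z)\cdot(p-z)+H(z)-n\rho(z).
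\end{equation}
Finally (iii) follows from \eqref{eq:prox}, because $D$ and $\rho$ are uniformly bounded on $\cZ$.
\end{proof}

\begin{remark}
For $m=0$ we have $\Phi(z,p)=a^*(z)\cdot p-c(a^*(z))-\frac{n\gamma}2|z|^2$. This is the objective of a single principal facing an agent with risk aversion $n\gamma$. The factor $n$ was found by Dixit \cite{Dix96} in the linear-quadratic case. A similar $n$-fold distortion appears under adverse selection in Martimort, Semenov and Stole \cite{MSS18}.
\end{remark}

\subsection{One period: a game without pure equilibrium}

Lemma \ref{lem:pot} rests on the fact that the response $a^*$ is the gradient of a convex function. This fails over a period of positive length, and so does existence. We give an example, as we know of no reference for one.

There are two risk-neutral principals and three outcomes. The agent can work, shirk or gamble. The corresponding distributions of the outcome, and the costs, are
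\[
p_W=\tfrac1{10}(1,7,2),\quad p_S=\tfrac1{27}(3,20,4),\quad p_G=\tfrac1{10}(4,1,5),\qquad c_W=\log_2\tfrac{20}{19},\quad c_S=c_G=0 .
\]
His utility is $-2^{-(\xi-c)}$ and his reservation value is $0$. Contracts are vectors of $\R^3$. The total revenue is $q=(-15,0,\frac{25}2)$, so that $p_W\cdot q=1$, $p_G\cdot q=\frac14$ and $p_S\cdot q=\frac5{27}$.

\begin{proposition}
However $q$ is divided between the principals, this game has no Nash equilibrium in pure strategies.
\end{proposition}

\begin{proof}
Suppose that an equilibrium has total payment $\xi$ and action $a$. Adding the two equilibrium inequalities gives
\begin{equation}\label{eq:static}
p_{\tilde a}\cdot(q+\xi-2\tilde\xi)\le p_a\cdot(q-\xi)
\end{equation}
for every acceptable $\tilde\xi$ which induces $\tilde a$. Taking $\tilde a=a$ shows that $\xi$ is a cheapest acceptable contract inducing $a$. For $a\in\{S,G\}$, Jensen's inequality forces $\xi=0$.

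Let $\xi_W=(-1,0,2)$ and $v=2^{-\xi_W}=(2,1,\frac14)$. Then $\frac{20}{19}p_W\cdot v=p_S\cdot v=1<p_G\cdot v$, so $\xi_W$ is acceptable and induces work. Componentwise, $p_W/v=11p_W-\frac{189}{20}p_S$. If $\xi'$ is acceptable and induces work, then $v'=2^{-\xi'}$ satisfies $\frac{20}{19}p_W\cdot v'\le\min(1,p_S\cdot v')$. Hence
\[
p_W\cdot(v'/v)\le\big(11-\tfrac{189}{19}\big)p_W\cdot v'=\tfrac{20}{19}p_W\cdot v'\le1 .
\]
By Jensen's inequality, $p_W\cdot\xi'\ge p_W\cdot\xi_W=0.3$, with equality only if $\xi'=\xi_W$.

If $a\in\{S,G\}$, take $(\tilde a,\tilde\xi)=(W,\xi_W)$ in \eqref{eq:static}. The left side is $0.4$ and the right side is at most $0.25$. If $a=W$, then $\xi=\xi_W$, and we take $(\tilde a,\tilde\xi)=(G,0)$. As $p_G\cdot\xi_W=0.6$, the left side is $0.85$ and the right side is $0.7$. Both cases are impossible.

Each of the pairs $(S,0)$, $(G,0)$ and $(W,\xi_W)$ is a limit of acceptable pairs in which the action is the only best response. So the way the agent breaks ties plays no role.
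\end{proof}

\section{Solving the backward inclusion}\label{sec:exist}

\begin{theorem}\label{thm:incl}
Under Assumption \ref{ass}, \eqref{eq:star} has a solution for every $q\in L^2(\cF_T)$.
\end{theorem}

For $n=1$ we have $\cV(p)=\{\Phi^*(p)\}$, and \eqref{eq:star} is a Lipschitz BSDE. From now on $n\ge2$.

\subsection{Heuristic analysis}

This subsection is not used in the proofs. Take $d=1$, $m=0$ and a smooth cost. A local equilibrium effort maximizes a linear function minus $n(c+\frac\gamma2c'^2)$. So it avoids every interval on which $c+\frac\gamma2c'^2$ is strictly concave, and it has to jump as $p$ varies. On the maximizers of the potential we have $F=\Phi^*+(n-1)\rho$, so the generator jumps too.

Smoothing the generator and passing to the limit gives a solution whose generator may lie inside such a jump. These values correspond to no contract. We would like to alternate quickly between the two sides of the jump, but doing so changes $P$. Here the term $D$ in \eqref{eq:prox} helps. After a small change of $p$ there is still a local equilibrium on each side, although one of them no longer maximizes the potential.

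At the other times, a small change of $P$ may still move the generator by a finite amount. We therefore perturb only on short intervals which are almost filled with bad times, and we keep $V$ unchanged at both ends of each interval.

\subsection{Relaxed solutions: existence}

We first fix $(t,\omega)$ again. Throughout, $J$ denotes a compact interval with rational endpoints. Put $\cZ_J=\{z\in\cZ:\rho(z)\in J\}$ and, when this set is not empty,
\[
\cM_J(p)=\argmax_{z\in\cZ_J}\Phi(z,p),\qquad \Gamma_J(p)=\conv\{F(z,p):z\in\cM_J(p)\}.
\]
Since $\cM_J$ has a closed graph, $\Gamma_J(p)$ is a compact interval whose lower end is lower semicontinuous and whose upper end is upper semicontinuous in $p$. Both ends are jointly measurable in $(t,\omega,p)$. Indeed, the upper end is the limit as $r\to\infty$ of
\[
\max_{z\in\cZ_J}\Big\{F(z,p)+r\big(\Phi(z,p)-\max_{\cZ_J}\Phi(\cdot,p)\big)\Big\},
\]
which is measurable in $(t,\omega)$ and continuous in $p$. The lower end is similar.

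\begin{definition}
The interval $J$ is \emph{stable} at $p$ if $\cZ_J\neq\emptyset$ and
\begin{equation}\label{eq:stable}
\Phi(z,p)-(n-1)D(z,\bar z)<\Phi(\bar z,p)
\end{equation}
for all $\bar z\in\cM_J(p)$ and all $z\in\cZ$ with $\rho(z)\notin\operatorname{int}J$. We put
\[
\cR(p)=\conv\bigcup\{\Gamma_J(p):J\text{ is stable at }p\}.
\]
\end{definition}

Fix an interval $J_0$ whose interior contains $\rho_t(\cZ)$ for all $(t,\omega)$. It is stable at every $p$.

\begin{lemma}\label{lem:split}
\emph{(i)} If $J$ is stable at $p$, then $\cM_J(p)\subset\cE(p)$, and $J$ is stable in a neighbourhood of $p$. In particular $|f-\Phi^*(p)|\le C$ for all $f\in\cR(p)$.

\emph{(ii)} Let $f\in\cR(p)$ with $\delta=\dist(f,\cV(p))>0$. There are $J^-$, $J^+$ and a rational $\varepsilon>0$ such that, whenever $|p'-p|\le\varepsilon$, both intervals are stable at $p'$ and
\[
\max\Gamma_{J^-}(p')\le f-\frac\delta2,\qquad \min\Gamma_{J^+}(p')\ge f+\frac\delta2 .
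\]
\end{lemma}

\begin{proof}
(i) For $\bar z\in\cM_J(p)$, \eqref{eq:prox} holds on $\cZ_J$ because $D\ge0$, and outside $\cZ_J$ by \eqref{eq:stable}. If \eqref{eq:stable} fails at points $p_k\to p$ for some pairs $(z_k,\bar z_k)$, it fails at $p$ for any limit point of these pairs. The last claim follows from Lemma \ref{lem:pot}(iii).

(ii) By (i) and semicontinuity, it suffices to find $J^\pm$ stable at $p$ with $\max\Gamma_{J^-}(p)\le f-\delta$ and $\min\Gamma_{J^+}(p)\ge f+\delta$. We treat $J^-$, the other case being symmetric.

As $f\in\cR(p)$, there is a stable $J=[r_1,r_2]$ such that $F(\cdot,p)\le f$ at some point of $\cM_J(p)$. By (i), $F(\cdot,p)$ takes no value in $(f-\delta,f+\delta)$ on $\cM_J(p)$. If all its values there are below $f$, take $J^-=J$. Otherwise, note that on $\cM_J(p)$ the function $F(\cdot,p)$ is a constant plus $(n-1)\rho$. So there is a rational $r\in(r_1,r_2)$, not in $\rho(\cM_J(p))$, such that on $\cM_J(p)$ we have $\rho<r$ exactly when $F(\cdot,p)\le f-\delta$. Put $J^-=[r_1,r]$. Then $\cM_{J^-}(p)=\cM_J(p)\cap\{\rho<r\}$, and it remains to check stability.

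Let $\bar z\in\cM_{J^-}(p)$ and $\rho(z)\notin(r_1,r)$. If $\rho(z)\notin(r_1,r_2)$, then \eqref{eq:stable} holds by the stability of $J$. Otherwise $\rho(z)\in[r,r_2)$, so $\Phi(z,p)\le\Phi(\bar z,p)$. A failure of \eqref{eq:stable} would force $\Phi(z,p)=\Phi(\bar z,p)$ and $D(z,\bar z)=0$. By Lemma \ref{lem:pot}(ii) we would get $\rho(z)=\rho(\bar z)<r$, a contradiction.
\end{proof}

For $f\in\bH^2$, let $(V^f,P^f)$ be the solution of \eqref{eq:bsde} with $\eta=q$. It is a continuous affine function of $f$.

\begin{definition}
A process $f\in\bH^2$ is a \emph{relaxed solution} if $f_t\in\cR_t(P^f_t)$ $\mu$-a.e. Its \emph{defect} is the process $\delta_t(f)=\dist(f_t,\cV_t(P^f_t))$.
\end{definition}

By Lemmas \ref{lem:pot}(iii) and \ref{lem:split}(i), a relaxed solution satisfies $\delta(f)\le C$ and $|f|\le C(1+|P^f|)$. In particular, the relaxed solutions form a bounded subset of $\bH^2$.

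\begin{proposition}\label{prop:relaxed}
There exists a relaxed solution.
\end{proposition}

We first prove a lemma on convex inclusions, by the monotone approximation of Lepeltier and San Mart\'in \cite{LSM97}.

\begin{lemma}\label{lem:convex}
Let $\Gamma_t(y,p)=[\underline g_t(y,p),\overline g_t(y,p)]$, where $\underline g\le\overline g$ are $\cP\otimes\cB$-measurable and bounded in absolute value by $C(1+|y|+|p|)$. Suppose that $\underline g$ is lower and $\overline g$ is upper semicontinuous in $(y,p)$.

\emph{(i)} If $\overline g$ is nondecreasing in $p^1,\dots,p^m$, then for every $\eta\in L^2(\cF_T)$ there is a solution of \eqref{eq:bsde} with $f_t\in\Gamma_t(Y_t,P_t)$ a.e.

\emph{(ii)} If $\Gamma$ does not depend on $p$ and $s\in[0,T)$, there is a bounded predictable $f$ on $[s,T]$ such that $x_t=-\int_s^tf_u\,du$ satisfies $f_t\in\Gamma_t(x_t)$ a.e.
\end{lemma}

\begin{proof}
For $k\ge C$ put $g^k(y,p)=\sup_{y',p'}\{\overline g(y',p')-k|y-y'|-k|p-p'|\}$. These functions are Lipschitz, decrease to $\overline g$, and inherit its growth bound and its monotonicity. If $(y_k,p_k)\to(y,p)$, then
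\begin{equation}\label{eq:limits}
\underline g(y,p)\le\liminf_kg^k(y_k,p_k)\le\limsup_kg^k(y_k,p_k)\le\overline g(y,p).
\end{equation}

(i) Let $(Y^k,P^k,f^k)$ solve \eqref{eq:bsde} with $f^k=g^k(Y^k,P^k)$. These triples are bounded in $\bH^2$. By comparison $Y^k$ decreases, so it converges in $\bH^2$ to some $Y$. It\^o's formula gives
\[
\|P^k-P^l\|^2\le2\|Y^k-Y^l\|\,\|f^k-f^l-a^\circ\cdot(P^k-P^l)\|,
\]
so $P^k$ converges in $\bH^2$ to some $P$. Along a subsequence, $(Y^k,P^k)\to(Y,P)$ a.e.\ and $f^k\to f$ weakly. Equation \eqref{eq:bsde} is linear in $(Y,P,f)$ and passes to the limit. By \eqref{eq:limits} and Mazur's lemma, $f\in\Gamma(Y,P)$ a.e.

(ii) The solutions of $\dot x^k_t=-g^k_t(x^k_t)$, $x^k_s=0$, are adapted, uniformly bounded and nondecreasing in $k$. We pass to the limit in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relaxed}]
Since $\Gamma_{J_0}\subset\cR$, it suffices to apply Lemma \ref{lem:convex}(i) to $\Gamma_{J_0}$. We have to check that its upper end is nondecreasing in $p^j$ for $j\ge1$. The set $\cZ$ is a product, and $\Phi$ and $\rho$ are sums of functions $\Phi^j(z^j,p^j)$ and $\rho^j(z^j)$. So the only part of the upper end that depends on $p^j$ is
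\[
\max_{[0,\bar\zeta]}\Phi^j(\cdot,p^j)+(n-1)\max\big\{\rho^j(\zeta):\zeta\text{ maximizes }\Phi^j(\cdot,p^j)\text{ on }[0,\bar\zeta]\big\}.
\]
The function $\Phi^j(\zeta,p^j)$ is affine in $p^j$ with slope $a^{*,j}(\zeta)$. This slope is nonnegative, so the first term is nondecreasing in $p^j$. It is also nondecreasing in $\zeta$, so the largest maximizer is nondecreasing in $p^j$. Finally $\rho^j$ is nondecreasing on $[0,\bar\zeta]$.
\end{proof}

\subsection{Relaxed solutions: removing the defect}

The next proposition is the main step. It says that a relaxed solution with a defect can be made to oscillate.

\begin{proposition}\label{prop:pert}
Let $f$ be a relaxed solution. There are relaxed solutions $f^h$, indexed by $h=2^{-l}T$ for $l\in\mathbb N$, such that as $h\to0$,
\[
f^h\to f\ \text{ weakly in }\bH^2,\qquad \liminf\|f^h-f\|\ge\tfrac12\|\delta(f)\| .
\]
\end{proposition}

\begin{proof}
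Write $P=P^f$, $\delta=\delta(f)$ and $\Theta=\{\delta>0\}\in\cP$.

\medskip\noindent\emph{Step 1: an upper and a lower generator.}
On $\Theta$, let $(J^-_t,J^+_t,\varepsilon_t)$ be the first triple, in a fixed enumeration, which satisfies the conclusion of Lemma \ref{lem:split}(ii) for $(f_t,P_t)$. The set on which a given triple fails is the projection of a product-measurable set, so this choice is $\cP$-measurable. Define
\[
\Gamma^\pm_t(p)=
\begin{cases}
\Gamma_{J^\pm_t}(p)&\text{on }\Theta,\text{ if }|p-P_t|<\varepsilon_t,\\
\conv\big(\Gamma_{J^\pm_t}(p)\cup\Gamma_{J_0}(p)\big)&\text{on }\Theta,\text{ if }|p-P_t|=\varepsilon_t,\\
\Gamma_{J_0}(p)&\text{otherwise.}
\end{cases}
\]
These are compact intervals contained in $\cR_t(p)$, and their ends are measurable and semicontinuous as in Lemma \ref{lem:convex}. If $f_t+g\in\Gamma^\pm_t(P_t+\pi)$, then
\begin{align}
|g|&\le C(1+|\pi|),\label{eq:growth}\\
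\pm g&\ge\delta_t/2\quad\text{on }\Theta,\text{ if }|\pi|<\varepsilon_t.\label{eq:gain}
\end{align}
The first bound holds because $f_t$ and $f_t+g$ are within a constant of $\Phi^*_t(P_t)$ and $\Phi^*_t(P_t+\pi)$ respectively.

\medskip\noindent\emph{Step 2: two barriers on a cell.}
Divide $(0,T]$ into cells $(s,s+h]$ and fix one of them. Let $\tau$ be the first jump time of $X$ after $s$, or $s+h$ if that is smaller. For $\pi^0\in\R^d$ and $x\in\R$, put $\iota(\pi^0,x)=(\pi^0,-x,\dots,-x)$. Consider the inclusions
\[
e^\pm_t=\int_t^Tg^\pm_u\,du-\int_t^T\pi^\pm_u\cdot dX_u,\qquad
g^\pm_t\in\1_{(s,\tau]}(t)\Big(\Gamma^\pm_t\big(P_t+\iota(\pi^{\pm,0}_t,e^\pm_t)\big)-f_t\Big).
\]
The right-hand sides do not depend on $\pi^{\pm,j}$ for $j\ge1$. So by \eqref{eq:growth} and Lemma \ref{lem:convex}(i) there are solutions.

After $\tau$ the generator is zero, so by uniqueness $e^\pm=0$ on $[\tau,T]$ and $\pi^\pm=0$ on $(\tau,T]$. In particular, if $X^j$ jumps at $\tau$, then $\pi^{\pm,j}_\tau=-e^\pm_{\tau-}$. As $X^j$ has compensator $dt$, it follows that $\pi^{\pm,j}_t=-e^\pm_{t-}$ a.e.\ on $(s,\tau]$. Therefore
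\[
f_t+g^\pm_t\in\Gamma^\pm_t(P_t+\pi^\pm_t)\quad\text{a.e.\ on }(s,\tau].
\]

\medskip\noindent\emph{Step 3: a perturbation which vanishes at both ends.}
We start from zero, run forward until we meet a barrier, and then follow that barrier. This device is borrowed from the Kneser-type theorem of Jia and Peng \cite{JP07}.

By Lemma \ref{lem:convex}(ii) there is a bounded process $x_t=-\int_s^tg^\circ_u\,du$ such that, with $\pi^\circ_t=\iota(0,x_t)$, we have $f_t+g^\circ_t\in\Gamma^+_t(P_t+\pi^\circ_t)$ a.e. For $t\in[s,\tau]$ put
\[
e^\circ_t=-\int_s^tg^\circ_u\,du+\int_s^t\pi^\circ_u\cdot dX_u .
\]
This process equals $x$ before the first jump of $X$, and is zero at that jump. On the event $B_s=\{e^-_s\le0\le e^+_s\}\in\cF_s$, let
\[
\sigma=\inf\{t\in[s,\tau]:e^\circ_t\notin(e^-_t,e^+_t)\}.
\]
The set is not empty, because $e^-_\tau=e^+_\tau=0$. The three processes are continuous before the first jump, and they all vanish at it. Hence $e^\circ_\sigma\in\{e^-_\sigma,e^+_\sigma\}$.

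On $B_s$, define $(e,\pi,g)$ as $(e^\circ,\pi^\circ,g^\circ)$ up to time $\sigma$. On $(\sigma,s+h]$, define it as $(e^+,\pi^+,g^+)$ if $e^\circ_\sigma=e^+_\sigma$, and as $(e^-,\pi^-,g^-)$ otherwise. Outside $B_s$, let it be zero. Then
\[
de_t=-g_t\,dt+\pi_t\cdot dX_t,\qquad e_s=e_{s+h}=0 .
\]
We do this on every cell and put $f^h=f+g$. Since $e$ vanishes at the grid points, $V^{f^h}=V^f+e$ and $P^{f^h}=P+\pi$. At almost every $(t,\omega)$, either $(\pi,g)=0$, or $f^h_t$ lies in one of the intervals $\Gamma^\pm_t(P_t+\pi_t)$. So $f^h$ is a relaxed solution.

\medskip\noindent\emph{Step 4: estimates.}
From now on $\pi^\pm$, $g^\pm$ and $\tau$ are also defined cell by cell. For $u\in\bH^2$, let $\Pi_hu$ be the process equal to $h^{-1}\E[\int_s^{s+h}u_t\,dt\,|\,\cF_s]$ on each cell. The $\Pi_h$ are orthogonal projections on increasing subspaces with dense union, so $\Pi_hu\to u$ in $\bH^2$. On each cell,
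\begin{equation}\label{eq:cell}
e^\pm_s=\int_s^{s+h}(g^\pm_t-a^\circ\cdot\pi^\pm_t)dt-\int_s^{s+h}\pi^\pm_t\cdot dM_t ,
\end{equation}
and the same holds for $(e,\pi,g)$. So the stochastic integral is the first integral minus its conditional mean. By \eqref{eq:growth},
\[
\E\int_s^{s+h}|\pi^\pm_t|^2dt\le\E\Big(\int_s^{s+h}(g^\pm_t-a^\circ\cdot\pi^\pm_t)dt\Big)^2\le Ch\,\E\int_s^{s+h}(1+|\pi^\pm_t|^2)dt ,
\]
and likewise for $\pi$. For small $h$, summing over the cells gives
\begin{equation}\label{eq:small}
\|\pi^+\|^2+\|\pi^-\|^2+\|\pi\|^2\le Ch .
\end{equation}
In particular $g$ is bounded in $\bH^2$. Since $e_s=0$, we have $\Pi_hg=\Pi_h(a^\circ\cdot\pi)\to0$. Hence, for every $u\in\bH^2$,
\[
\langle g,u\rangle=\langle g,u-\Pi_hu\rangle+\langle\Pi_hg,u\rangle\to0 .
\]
This is the weak convergence of $f^h$ to $f$.

\medskip\noindent\emph{Step 5: the perturbation is active on most of $\Theta$.}
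Let $N_h$ be the union of $\{t>\tau\}$ and of the part of $\Theta$ where $\max(|\pi^+|,|\pi^-|,|\pi|)\ge\varepsilon$. The first set has measure at most $Tmh$. As $\varepsilon>0$ on $\Theta$, \eqref{eq:small} gives $\mu(N_h)\to0$. By \eqref{eq:growth} and \eqref{eq:gain},
\[
\pm g^\pm\ge\psi-C'\big(|\pi^\pm|+\1_{N_h}\big),\qquad\text{where }\ \psi=\tfrac12\delta\,\1_\Theta-C\,\1_{\Theta^c}
\]
and $C'$ is a constant. Taking conditional expectations in \eqref{eq:cell}, we obtain on each cell
\[
\pm e^\pm_s/h=\pm\Pi_h(g^\pm-a^\circ\cdot\pi^\pm)\ge\Pi_h\psi-r_h,\qquad\text{with }\|r_h\|\to0 .
\]
The right-hand side converges in $\bH^2$ to $\psi$, which is positive on $\Theta$. So, if $B^h$ is the union of the sets $(s,s+h]\times B_s$, then $\mu(\Theta\setminus B^h)\to0$. On $(\Theta\cap B^h)\setminus N_h$ we have $|g|\ge\delta/2$ by \eqref{eq:gain}, whichever of the three pieces is being followed. As $\delta$ is bounded, $\liminf\|g\|\ge\frac12\|\delta\|$.
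\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:incl}]
Let $f_1$ be a relaxed solution. By Proposition \ref{prop:pert} we can choose relaxed solutions $f_2,f_3,\dots$ such that
\[
\|f_{k+1}-f_k\|\ge\tfrac14\|\delta(f_k)\|,\qquad |\langle f_{k+1}-f_k,f_j\rangle|\le2^{-k}\quad\text{for all }j\le k .
\]
(If $\delta(f_k)=0$, take $f_{k+1}=f_k$.) For $l>k$ we get $|\langle f_l-f_k,f_k\rangle|\le2^{1-k}$, and therefore
\[
\Big|\,\|f_l\|^2-\|f_k\|^2-\|f_l-f_k\|^2\,\Big|\le2^{2-k}.
\]
The sequence $\|f_k\|^2$ is bounded, and this inequality shows that its lower limit is at least its upper limit. So it converges, and the same inequality shows that $(f_k)$ is a Cauchy sequence in $\bH^2$. Let $f$ be its limit.

Then $P^{f_k}\to P^f$ and $\delta(f_k)\to0$ in $\bH^2$. Along a subsequence, $f_k$, $P^{f_k}$ and $\delta(f_k)$ converge a.e. Since $\cV_t$ has a closed graph, $f_t\in\cV_t(P^f_t)$ a.e. By measurable selection there is a predictable $Z$ with $Z_t\in\cE_t(P^f_t)$ and $F_t(Z_t,P^f_t)=f_t$ a.e. The triple $(V^f,P^f,Z)$ solves \eqref{eq:star}.
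\end{proof}

Together with Proposition \ref{prop:char}(i), this proves Theorem \ref{thm:main}.

\section{Free participation and many principals}\label{sec:cons}

\subsection{Competition for the agent}

So far the agent has accepted all the offers or none. We now let him choose publicly the set $S\subset\{1,\dots,n\}$ of principals with whom he signs. To each nonempty $S$ correspond data satisfying Assumption \ref{ass} and revenues $(q^i_S)_{i\in S}$ in $\cC$. For instance, he may be able to work only for the members of $S$. Principal $i$ offers a contract $\xi^i_S\in\cC$ for each $S\ni i$, and she gets $0$ if $i\notin S$. The agent gets $R$ if $S=\emptyset$.

For each nonempty $S$, fix a solution of \eqref{eq:star} for the $|S|$ principals of $S$, and let $W(S)$ be its initial value $V_0$. Put $W(\emptyset)=R$. The proof below combines \eqref{eq:dev} with the menu auction argument of Bernheim and Whinston \cite{BW86b}.

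\begin{corollary}
Let $S^*$ maximize $W$. The game has a subgame perfect equilibrium in pure strategies in which the agent signs with $S^*$.
\end{corollary}

\begin{proof}
For $u\in\R^n_+$ put $y_S(u)=W(S)-\sum_{i\in S}u_i$. Consider the $u$ which vanish outside $S^*$ and satisfy $y_{S^*}(u)\ge y_S(u)$ for all $S$. They form a closed set, which contains $0$ and is bounded (take $S=\emptyset$). Choose $u$ in this set with $\sum_iu_i$ maximal. Then for every $i$ there is a set $S\not\ni i$ with $y_S(u)=y_{S^*}(u)$. Indeed, for $i\notin S^*$ we take $S^*$, and for $i\in S^*$ we could otherwise increase $u_i$.

For each nonempty $S$, let the principals offer the contracts of Proposition \ref{prop:char}(i) with $y=y_S(u)$ and payoffs $(u_i)_{i\in S}$. Signing with $S^*$ is then optimal for the agent. If principal $i$ deviates, the agent can still get $y_{S^*}(u)$ without her. So if he signs with some $S\ni i$, his certainty equivalent is at least $y_{S^*}(u)\ge y_S(u)$, and by \eqref{eq:dev} she gets at most $u_i$. If he does not, she gets $0\le u_i$.
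\end{proof}

\subsection{Large number of principals}

When a fixed revenue is shared among many principals, incentives disappear in every equilibrium. Let $\underline\alpha_t=a^*_t(0)$ be the action of an agent who receives a constant payment.

\begin{corollary}
Let $m=0$, let $c^0_t$ be $\kappa$-strongly convex for some constant $\kappa>0$, and let $q$ not depend on $n$. There is a constant $C$, independent of $n$, such that every Nash equilibrium satisfies
\[
\|Z\|+\|\alpha^*-\underline\alpha\|\le C/n .
\]
As $n\to\infty$, the sum of the principals' payoffs tends to $\E^{\underline\alpha}[q-\int_0^Tc_t(\underline\alpha_t)dt]-R$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:char}(ii), every equilibrium comes from a solution of \eqref{eq:star}. The map $a^*$ is $1/\kappa$-Lipschitz. Let $\bar z\in\cE(p)$ and $z=(1-\epsilon)\bar z$ with $0<\epsilon<1$. Then $D(z,\bar z)=O(\epsilon^2)$. By \eqref{eq:Phi} and the convexity of $H$,
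\[
\Phi(z,p)-\Phi(\bar z,p)\ge-\frac{\epsilon|\bar z|}\kappa|p-z|+n\gamma\Big(\epsilon-\frac{\epsilon^2}2\Big)|\bar z|^2 .
\]
Letting $\epsilon\to0$ in \eqref{eq:prox} gives $|\bar z|\le(|p|+L)/(n\gamma\kappa)$. On $\cZ$ we have $|F(z,p)|\le C(1+|p|)$ with $C$ independent of $n$, so $\|P\|$ is bounded uniformly in $n$. This proves the estimate.

The sum of the payoffs is $V_0-R$, and $V$ solves a linear BSDE with the uniformly bounded coefficients $a^*(Z)$ and $k(Z)$. These converge in measure to $\underline\alpha$ and $c(\underline\alpha)$, and the stability of Lipschitz BSDEs gives the limit.
\end{proof}

\end{document}
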